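# A direct proof of Li's decomposition of the Chow motive of a wonderful compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li decomposed the Chow groups and the Chow motive of a wonderful compactification into summands indexed by nests, with explicit canonical correspondences. His proof follows strata, normal bundles and correspondences through a sequence of blow-ups. We give a short proof that works on the final variety. A dimension count shows that each boundary stratum is a tower of projective bundles and birational maps. The summands then generate by localization and one relation, and they are orthogonal by integration along the tower. The blow-up formula is not used.

## 1. The theorem

Varieties are irreducible and defined over an algebraically closed field of any characteristic. Chow groups and motives have integer coefficients. We write $\mathbb P(V)$ for the bundle of lines in $V$, and often omit pull-backs from the notation.

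Let $Y$ be a smooth variety. A finite set $\mathcal G$ of smooth closed subvarieties $G\subsetneq Y$ is a *building set* if every nonempty scheme-theoretic intersection $S$ of its members is a smooth variety and is the transversal intersection of its *factors*, the minimal members of $\mathcal G$ containing $S$. A *nest* is the set of all factors of the terms of a chain of such intersections. The empty set is a nest.

Put $Y^\circ=Y\setminus\bigcup G$. The *wonderful compactification* $W=Y_{\mathcal G}$ is the closure of $Y^\circ$ in $Y\times\prod_{G\in\mathcal G}\mathrm{Bl}_GY$. We call the projections $\pi:W\to Y$ and $\pi_G:W\to \mathrm{Bl}_GY$ its *coordinates*. From the construction of $W$ we take two facts [Li2, Theorem 1.2, Definition 2.12, Proposition 2.13].

* **(W1)** $W$ is smooth, and $W\setminus Y^\circ$ is a union of smooth prime divisors $D_G$, $G\in\mathcal G$, meeting transversally. The intersection $D_T=\bigcap_{G\in T}D_G$ is nonempty exactly when $T$ is a nest.
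* **(W2)** $D_G$ is the strict transform of the exceptional divisor of $\mathrm{Bl}_GY$.

Fact (W2) restates the definition of $D_G$ in [Li2], since the blow-ups preceding that of $G$ are isomorphisms over the generic point of $G$.

For a nest $T$ put $Y_T=\bigcap_{G\in T}G$, with $Y_\emptyset=Y$ and $D_\emptyset=W$. Let $j_T:D_T\to W$ be the inclusion and $g_T:D_T\to Y_T$ the restriction of $\pi$. For $G\in T$, let $N_G^T$ be the normal bundle of $G$ in
$$Z_G^T=\bigcap_{H\in T,\ H\supsetneq G}H,$$
and let $r_G^T$ be its rank. These depend only on $G$ and the members of $T$ strictly containing it. We drop the superscript when $T$ is clear.

Call $\mu\in\mathbb Z_{\ge0}^{\mathcal G}$ *standard* if its support $T=T(\mu)$ is a nest and $\mu_G\le r_G^T-1$ for all $G\in T$. Put $\|\mu\|=\sum\mu_G$ and $x_G=-[D_G]$. For standard $\mu$ and $G\in T$, define on $D_T$
$$V_G=N_G\otimes\mathcal O\Big(-\sum_{H\in\mathcal G,\ H\subsetneq G}D_H\Big),\qquad q_G=\Big\{\frac{c(V_G)}{1-x_G}\Big\}_{r_G-1-\mu_G},$$
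where $\{\ \}_d$ denotes the part of codimension $d$. Define
$$\beta_\mu(a)=j_{T*}\Big(g_T^*a\cdot\prod_{G\in T}x_G^{\mu_G-1}\Big),\qquad \alpha_\mu(z)=(-1)^{|T|}\,g_{T*}\Big(j_T^*z\cdot\prod_{G\in T}q_G\Big).\tag{1}$$
These maps are the actions of the correspondences
$$\beta_\mu=(g_T,j_T)_*\prod_{G\in T}x_G^{\mu_G-1},\qquad \alpha_\mu=(-1)^{|T|}(j_T,g_T)_*\prod_{G\in T}q_G .$$

**Theorem** (Li [Li1, Theorems 3.1 and 3.2]). *The maps $\alpha=(\alpha_\mu)$ and $\beta=\sum\beta_\mu$ are mutually inverse isomorphisms*
$$A^*(W)\cong\bigoplus_{\mu\ \mathrm{standard}}A^{*-\|\mu\|}(Y_{T(\mu)}).$$
*If $Y$ is complete, the correspondences $\alpha$ and $\beta$ are mutually inverse isomorphisms of Chow motives*
$$h(W)\cong\bigoplus_{\mu\ \mathrm{standard}}h(Y_{T(\mu)})(\|\mu\|).$$
*They depend only on $(Y,\mathcal G)$, and not on an order of blow-ups.*

As in [Li1], $(m)$ denotes the twist by the $m$-th power of the Lefschetz motive. The term $\mu=0$ is $A^*(Y)$, respectively $h(Y)$.

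Our formulas differ from the printed ones in two small ways. First, in $V_G$ Li sums only over those $H$ for which $T\cup\{H\}$ is a nest. The other $D_H$ miss $D_T$, so the bundle is the same. Second, the sign $(-1)^{|T|}$ is omitted in [Li1, Theorem 3.2], although it appears for a single blow-up in the appendix there. It is needed: without it, the blow-up of a point on a surface would give $\alpha_\mu\beta_\mu=-1$ on the exceptional summand.

## 2. Earlier work and what is new

To our knowledge, Li's is the only complete proof of the theorem in this generality. It has four parts:

1. a description of how every nested intersection changes under each blow-up [Li1, Proposition 2.7], based on the factorization and transform lemmas of [Li2];
2. an explicit motivic blow-up formula, applied inductively;
3. the composition of the resulting correspondences through a triangular array of fibre squares;
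4. a case analysis of how the normal bundles change at each step.

For subspace arrangements, monomial bases are due to Yuzvinsky [Yu] and Gaiffi [Ga]; see also [FY]. Gallardo, González-Anaya and González [GGG] recently gave a presentation of the ring $A^*(W)$ when all the restrictions $A^*(Y)\to A^*(Y_T)$ are surjective. They too argue by induction on blow-ups.

**What is new here is a proof of the full theorem, including the explicit inverse, that needs none of the four parts above.** Its geometric content is Lemma 2, which is proved by forgetting redundant coordinates and counting dimensions. That lemma gives both the surjectivity of $\beta$ and the identity $\alpha\beta=\mathrm{id}$. The correspondences are defined without an order, so they are canonical from the start. No result of [Li1] is used.

Several ideas have precedents. Describing open strata by normal directions goes back to the screens of Fulton and MacPherson [FM] and to De Concini and Procesi [DP]. The plan of reducing to standard monomials and then pairing them with dual classes appears, in special or combinatorial settings, in [Yu], [Ta] and [La]. After quoting Li's theorem, Petersen [Pe] sketches the reduction to standard monomials by Chern polynomial relations, as in Step 2 of §4. He also notes that, under further hypotheses, the top-degree pairing is block triangular.

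### Tools

Besides (W1) and (W2), we use only standard intersection theory from [Fu]: the projection formula, the localization sequence, and the following two facts.

**(P) Projective bundles** [Fu, §§3.1–3.3]. Let $V$ have rank $r$ on a possibly singular variety $B$. Let $p:\mathbb P(V)\to B$ be the projection and $x=c_1(\mathcal O(1))$. The classes $x^e\cap p^*b$ generate $A_*\mathbb P(V)$, and $\sum_{l=0}^r c_l(V)x^{r-l}=0$. Moreover, $p_*(x^e\cap[\mathbb P(V)])$ is $0$ for $e<r-1$ and is $[B]$ for $e=r-1$.

**(E) Excess intersection** [Fu, Theorem 6.3, Proposition 17.4.1]. Let $f:X'\to X$ be a morphism of smooth varieties and $i:Z\to X$ a smooth closed subvariety. Suppose that $Z'=f^{-1}(Z)$ is reduced and regularly embedded of constant codimension, with smooth irreducible components $i_s:Z'_s\to X'$. Then
$$f^*i_*a=\sum_s i_{s*}\big(a|_{Z'_s}\cdot c_{\rm top}(\mathcal E)\big),\qquad \mathcal E=f^*N_ZX/N_{Z'}X'.$$

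## 3. The boundary strata

Let $E_G=\pi^{-1}(G)$ be the scheme-theoretic preimage. It is the pull-back of the exceptional divisor $\mathbb P(N_GY)\subset\mathrm{Bl}_GY$. Thus it is a Cartier divisor, and $\mathcal O(E_G)|_{E_G}$ is the tautological line in $\pi^*N_GY$.

By (W2), the multiplicity of $E_G$ along $D_H$ is the order of the ideal $I_G$ at the generic point of $H$. Since $G$ is smooth, this order is $1$ if $H\subseteq G$ and $0$ otherwise. Hence
$$E_G=\sum_{H\subseteq G}D_H,\qquad \xi_G:=-[E_G]=\sum_{H\subseteq G}x_H.\tag{2}$$

**Lemma 1.** *Let $T$ be a nest.*

*(a) For any $G\in\mathcal G$, the members of $T$ contained in $G$ form a chain.*

*(b) $\operatorname{codim}Y_T=\sum_{G\in T}r_G$.*

*(c) Let $G\in T$. On $E_G\cap\bigcap_{H\in T,\,H\supsetneq G}D_H$, the tautological line $\mathcal O(E_G)$ is a subbundle of $N_G^T$.*

*Proof.* The minimal members of a nest are the factors of the smallest term of its chain, so they are transversal. Subsets of nests are nests by (W1). Hence any pairwise incomparable members of $T$ are transversal.

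(a) Two transversal subvarieties with a common point cannot both lie in a smooth subvariety $G\subsetneq Y$.

(b) By transversality, $r_G=\operatorname{codim}G-\sum_H\operatorname{codim}H$, where $H$ runs over the minimal elements of $\{H\in T:H\supsetneq G\}$. By (a), each non-minimal member of $T$ occurs as such an $H$ for exactly one $G$. So $\sum r_G$ telescopes to the sum of the codimensions of the minimal members of $T$, which is $\operatorname{codim}Y_T$.

(c) The tautological inclusion is dual to the surjection $\pi^*(I_G/I_G^2)\to\mathcal O(-E_G)|_{E_G}$. If $H\supsetneq G$, then $E_H\ge E_G+D_H$ by (2), so this surjection kills $I_H$ along $D_H$. The ideals $I_H$ with $G\subsetneq H\in T$ generate the ideal of $Z^T_G$. On the stated locus the surjection therefore factors through the dual of $N_G^T$. ∎

Let $P_T$ be the fibre product over $Y_T$ of the bundles $\mathbb P(N_G^T|_{Y_T})$, $G\in T$. By (c), the coordinates $\pi$ and $(\pi_G)_{G\in T}$ define a morphism $\phi:D_T\to P_T$, which pulls the hyperplane classes back to the $\xi_G$. By (b) and (W1),
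$$\dim P_T=\dim Y_T+\sum_{G\in T}(r_G-1)=\dim Y-|T|=\dim D_T.\tag{3}$$

For use in the proofs, number $\mathcal G=\{G_1,\dots,G_n\}$ so that $G_i\subseteq G_k$ implies $i\le k$. Let $B_k$ be the image of $D_T$ under the proper map $(\pi,\pi_{G_1},\dots,\pi_{G_k})$, and let $p_k:B_k\to B_{k-1}$ be the projection. Put $\Omega=W\setminus\bigcup_{G\notin T}D_G$ and $D_T^\circ=D_T\cap\Omega$. By (W1), $D_T^\circ$ is dense in $D_T$.

**Lemma 2.** *(a) The map $\phi:D_T^\circ\to P_T$ is an open immersion.*

*(b) The $B_k$ form a tower of varieties $D_T=B_n\to\dots\to B_0=Y_T$. If $G_k\notin T$, then $p_k$ is birational. If $G_k\in T$, then $p_k$ is the projective bundle of the pull-back of $N^T_{G_k}$ to $B_{k-1}$.*

*Proof.* We first show that on $\Omega$ each coordinate $\pi_G$ with $G\notin T$ is a regular function of $\pi$, or of some $\pi_H$ with $H\in T$ and $H\subsetneq G$.

If no member of $T$ lies in $G$, then $\pi(\Omega)$ misses $G$ by (2), and $\mathrm{Bl}_GY\to Y$ is an isomorphism away from $G$. Otherwise let $H$ be the largest member of $T$ in $G$, which exists by Lemma 1(a). On $\mathrm{Bl}_HY$ the ideal $I_G\mathcal O$ lies in the invertible ideal $I_H\mathcal O$, so $I_G\mathcal O=J\cdot I_H\mathcal O$ for an ideal $J$. By (2), $E_G=E_H$ on $\Omega$, so $\pi_H(\Omega)$ misses the zero set of $J$. Off that zero set $I_G\mathcal O$ is invertible, so the rational map $\psi:\mathrm{Bl}_HY\dashrightarrow\mathrm{Bl}_GY$ is regular there. The equality $\pi_G=\psi\circ\pi_H$ holds on $Y^\circ$, hence on $\Omega$.

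(a) An immersion remains an immersion when we forget coordinates that are regular functions of the remaining ones. So $D_T^\circ\to P_T$ is an immersion. It is open by (3), since $P_T$ is a variety.

(b) By (a), $D_T$ is irreducible and $B_0=Y_T$. If $G_k\notin T$, then $B_k$ is the closure of the graph of a rational map on $B_{k-1}$, so $p_k$ is birational. If $G_k\in T$, then $B_k$ is a closed subvariety of the stated projective bundle, so $\dim B_k-\dim B_{k-1}\le r_{G_k}-1$. By (3), all these inequalities are equalities. Hence $B_k$ is the whole bundle. ∎

## 4. Generation

**Proposition 3.** *The map $\beta$ is surjective.*

*Proof.* Formula (1) defines $\beta_\mu$ for every $\mu\in\mathbb Z_{\ge0}^{\mathcal G}$ whose support $T$ is a nest, standard or not. For $a\in A^*(Y_T)$ define the *monomial*
$$a\,x^\mu:=(-1)^{|T|}\beta_\mu(a)\in A^*(W).$$
A monomial whose support is not a nest is defined to be $0$. Let $e_H$ denote the unit vectors, and write $x^T$ for $x^\mu$ when $\mu=\sum_{H\in T}e_H$. Transversality and the projection formula give
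$$x_H\cdot(a\,x^\mu)=a\,x^{\mu+e_H},\tag{4}$$
where on the right $a$ is restricted to $Y_T\cap H$.

*Step 1: the monomials generate $A^*(W)$.* We show by descending induction on $|T|$ that $j_{T*}A^*(D_T)$ lies in their span. The case $T=\emptyset$ is the assertion.

By Lemma 2(a), the restriction $A^*(P_T)\to A^*(D_T^\circ)$ is surjective. By (P) and localization, $A^*(D_T)$ is therefore generated by classes $g_T^*a\cdot\prod_{G\in T}\xi_G^{m_G}$ together with classes pushed forward from the smaller strata $D_{T\cup\{H\}}$. The former push forward to sums of monomials by (2) and (4). The latter do so by induction.

*Step 2: the standard monomials suffice.* Write $\nu<\mu$ if $\nu_{G_k}<\mu_{G_k}$ at the largest $k$ where $\nu$ and $\mu$ differ. This is a well-ordering. Suppose that the support $T$ of $\mu$ is a nest and that $\mu_G\ge r:=r_G^T$ for some $G\in T$. It suffices to write $a\,x^\mu$ as a sum of monomials with smaller exponents. Put $T'=T\setminus\{G\}$.

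Suppose first that $G$ is not minimal in $T$. Then $Y_{T'}=Y_T$ and $D_{T'}\subseteq E_G$. By Lemma 1(c), $N_G^T\otimes\mathcal O(-E_G)$ has a nowhere vanishing section on $D_{T'}$, so its top Chern class is zero. Multiplying by $a$ and pushing forward to $W$ gives
$$\sum_{l=0}^{r}a\,c_l(N_G^T)\,x^{T'}\xi_G^{\,r-l}=0.\tag{5}$$

Suppose next that $G$ is minimal in $T$. By Lemma 1(b), the inclusion $i:Y_T\to Y_{T'}$ has a normal bundle $N$ of rank $r$. Since $Y_T=Y_{T'}\cap G$, its preimage in $D_{T'}$ is the divisor $E_G|_{D_{T'}}=\sum_{H\subseteq G}D_{T'\cup\{H\}}$. The excess bundle $N/\mathcal O(E_G)$ has top Chern class $\sum_{l<r}c_l(N)\xi_G^{r-1-l}$. Applying (E) to $g_{T'}^*i_*a$ and pushing forward to $W$ gives
$$\sum_{l=0}^{r-1}a\,c_l(N)\,x^{T'}\xi_G^{\,r-l}+(i_*a)\,x^{T'}=0.\tag{6}$$
Here the powers of $\xi_G$ are to be expanded by (2). Each resulting term contains some $x_H$ with $H\subseteq G$, so $a\,c_l(N)$ restricts to the corresponding intersection and the monomial is defined.

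In both (5) and (6), one term of the expansion is $a\,x^{T'}x_G^r$. Every other term has a smaller exponent at $G$, and the same exponent at each $H\not\subseteq G$. Multiplying the relation by $x_G^{\mu_G-r}\prod_{H\in T'}x_H^{\mu_H-1}$ therefore expresses $a\,x^\mu$ through monomials with exponents $\nu<\mu$. ∎

## 5. Orthogonality

**Proposition 4.** *For standard $\mu$ and $\nu$, the map $\alpha_\mu\beta_\nu$ is the identity if $\mu=\nu$, and is zero otherwise.*

*Proof.* Let $T$ and $S$ be the supports of $\mu$ and $\nu$, and put $U=S\cup T$. If $U$ is not a nest, then $\mu\ne\nu$ and $D_S\cap D_T=\emptyset$, so the composite is zero.

Otherwise apply (E) to $j_T^*j_{S*}$. The intersection is $D_U$, and the excess bundle is $\bigoplus_{G\in S\cap T}\mathcal O(D_G)$. Writing $\iota:Y_U\to Y_T$ for the inclusion, the projection formula gives
$$\alpha_\mu\beta_\nu(a)=(-1)^{|T\setminus S|}\,\iota_*\Big(a|_{Y_U}\cdot g_{U*}\prod_{G\in\mathcal G}f_G\Big),\qquad
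f_G=\begin{cases}x_G^{\nu_G}q_G,&G\in T,\\ x_G^{\nu_G-1},&G\in S\setminus T,\\ 1,&G\notin U.\end{cases}$$
It remains to prove that
$$g_{U*}\prod_G f_G=\delta_{\mu\nu}\,[Y_U].\tag{7}$$

We push forward along the tower $(B_k)$ of Lemma 2 for the nest $U$. Inverting the unitriangular relations (2) expresses $\mathcal O(D_G)$ as a tensor product of integer powers of the $\mathcal O(E_H)$ with $H\subseteq G$. Each $\mathcal O(E_H)$ is pulled back from $\mathrm{Bl}_HY$. In this way $\mathcal O(D_{G_k})$ is defined already on $B_k$, and $f_{G_k}$ is a polynomial in Chern classes of bundles on $B_k$. Chern classes act by cap product, so we do not need $B_k$ to be smooth.

**Claim.** *Let $G=G_k$. If $\mu$ and $\nu$ agree at $G_{k+1},\dots,G_n$, then*
$$p_{k*}\big(f_G\cap[B_k]\big)=\delta_{\mu_G\nu_G}\,[B_{k-1}].$$

The factors $f_{G_1},\dots,f_{G_{k-1}}$ come from $B_{k-1}$. So the Claim and the projection formula, applied for $k=n,n-1,\dots$, give zero at the largest index where $\mu$ and $\nu$ differ. If there is no such index, they give $[B_0]=[Y_U]$. Thus the Claim implies (7).

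If $G\notin U$, then $\mu_G=\nu_G=0$, $f_G=1$ and $p_k$ is birational, so the Claim holds.

Now let $G\in U$. By hypothesis, $S$, $T$ and $U$ have the same members strictly containing $G$. They therefore determine the same $N_G$, the same $V=V_G$ and the same rank $r$, and $0\le\mu_G,\nu_G\le r-1$. The bundle $V$ is defined on $B_{k-1}$. By Lemma 2(b),
$$B_k=\mathbb P(N_G)=\mathbb P(V).$$
The tautological line in $N_G$ is $\mathcal O(E_G)$, so by (2) the tautological line in $V$ is $\mathcal O(D_G)$. Hence $x=x_G$ is the hyperplane class of $\mathbb P(V)$, and (P) applies.

If $G\notin T$, then $\mu_G=0\ne\nu_G$, and $f_G=x^{\nu_G-1}$ pushes forward to zero because $\nu_G-1<r-1$.

If $G\in T$, put $m=\mu_G$ and $v=\nu_G$. Then
$$f_G=\sum_{l=0}^{r-1-m}c_l(V)\,x^{r-1-m+v-l}.$$
For $v\le m$ this is monic in $x$ of degree $r-1-(m-v)$, so it pushes forward to $\delta_{mv}[B_{k-1}]$. For $v>m$, multiplying the relation in (P) by $x^{v-m-1}$ gives
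$$f_G=-\sum_{l=r-m}^{r}c_l(V)\,x^{r-1-m+v-l}.$$
This has degree at most $v-1<r-1$ in $x$, so it pushes forward to zero. The Claim follows. ∎

## 6. Proof of the Theorem

By Proposition 4, $\alpha\beta=\mathrm{id}$, and by Proposition 3, $\beta$ is surjective. So $\alpha$ and $\beta$ are mutually inverse on Chow groups. By (1) and (3), $\beta_\mu$ raises codimension by $\|\mu\|$ and $\alpha_\mu$ lowers it by $\|\mu\|$.

For motives we use Manin's identity principle [Ma]. Let $Y$ be complete, and let $X$ be any smooth complete variety. Then $\{X\times G\}_{G\in\mathcal G}$ is a building set in $X\times Y$. Its wonderful compactification is $X\times W$, and its maps (1) are the actions of $\mathrm{id}_X\times\alpha_\mu$ and $\mathrm{id}_X\times\beta_\mu$. Let $\gamma$ be any of the correspondences
$$\alpha_\mu\circ\beta_\nu-\delta_{\mu\nu}\,\mathrm{id},\qquad \sum_\mu\beta_\mu\circ\alpha_\mu-\mathrm{id}_W.$$
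By the result for Chow groups, $\mathrm{id}_X\times\gamma$ acts as zero. Taking $X$ to be the source of $\gamma$ gives $\gamma=(\mathrm{id}_X\times\gamma)_*[\Delta_X]=0$.

Finally, the definitions of $W$, $D_G$, $\alpha_\mu$ and $\beta_\mu$ in §1 involve no ordering of $\mathcal G$. So the correspondences depend only on $(Y,\mathcal G)$. ∎

In particular, the decomposition is equivariant for all automorphisms of $Y$ that permute $\mathcal G$. This is the property Li uses for the quotient $X[n]/\mathfrak S_n$ of the Fulton–MacPherson space.

**Remark (agreement with the recursive construction).** Although the proof does not need it, one can see directly that the isomorphism which Li builds from an inclusion-compatible order of blow-ups is $\beta$, whatever the order. Let $T=T(\mu)$ and $T_k=T\cap\{G_{k+1},\dots,G_n\}$. Let $X_k$ be the intersection of the transforms of the members of $T_k$ in the $k$-th blow-up. Li includes the summand $\mu$ by a composite of maps $A^*(X_{k-1})\to A^*(X_k)$. If $G_k\notin T$, the $k$-th map is a pull-back. Otherwise it pulls back to the divisor $E\subset X_k$ cut out by the $k$-th exceptional divisor, multiplies by $(-E)^{\mu_{G_k}-1}$, and pushes forward.

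No later centre maps into $G_k$, so the $k$-th exceptional divisor pulls back to $D_{G_k}$. Now pull classes back along the maps $D_{T_k}\to X_k$. The first kind of step becomes the identity. By (E) with $\mathcal E=0$, the second becomes multiplication by $x_{G_k}^{\mu_{G_k}-1}$ followed by push-forward from $D_{T_{k-1}}$ to $D_{T_k}$. The composite is $\beta_\mu$. The inverse of Li's isomorphism is therefore $\alpha$.
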